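\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}
\numberwithin{equation}{section}
\newtheorem{mainThm}{Theorem}
\renewcommand{\themainThm}{\Alph{mainThm}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Cp}{\mathbf{C}_p}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
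\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Tam}{\mathrm{Tam}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\rig}{\mathrm{rig}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}

\title[Selmer groups over anticyclotomic towers]{Bloch--Kato Selmer groups of modular forms over anticyclotomic towers: a sharp criterion and an exact formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a newform of even weight, $p$ an odd prime, and $K_n$ the layers of the anticyclotomic $\Z_p$-extension of an imaginary quadratic field. For good split $p$, Lei, Mastella and Zhao gave conditions under which the Selmer group of $f$ over every $K_n$ is cofree of corank $p^n$. We extend their theorem to inert and ramified primes and to bad split primes, and we prove a converse for non-ordinary $f$. We also treat the case where their conditions fail. Assuming only a parity condition and the absence of local torsion at $p$, we obtain an exact formula for the order of the Shafarevich--Tate group at each layer where the strict Selmer group is finite. For non-ordinary $f$, the coranks are $p^n$ and the Shafarevich--Tate groups are bounded precisely when the strict Selmer group of the tower is finite. In that case these groups stabilize, and we determine their structure.
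\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting and notation}

Throughout, $p$ is an odd prime and $f$ is a newform of even weight $k\ge2$ on $\Gamma_0(N)$. Let $\fF/\Q_p$ be a finite extension containing the Fourier coefficients of $f$, with ring of integers $\fo$ and uniformizer $\varpi$. Let $V$ be the Tate twist of Deligne's representation whose determinant is the cyclotomic character. Giving that character Hodge--Tate weight $1$, the weights of $V$ are $k/2$ and $1-k/2$. Take any $G_\Q$-stable lattice $T\subset V$ and set $A=V/T$. The determinant is a perfect alternating pairing $T\times T\to\fo(1)$. We call $f$ \emph{ordinary} if $V$ contains a $G_{\Q_p}$-stable line $V^+$ of weight $k/2$, and then put $A^-=V/(T+V^+)$. For $p\nmid N$ this is the usual notion.

Let $K$ be any imaginary quadratic field and $K_\infty=\bigcup K_n$ its anticyclotomic $\Z_p$-extension, with $[K_n:K]=p^n$. Let $\gamma$ be a topological generator of $\Gamma=\Gal(K_\infty/K)$. The ring $\Lambda=\fo[[\Gamma]]$ has maximal ideal $\fm$ and an involution $\iota\colon\gamma\mapsto\gamma^{-1}$, and we put $\omega_n=\gamma^{p^n}-1$. Pontryagin duals are denoted by ${}^\vee$.

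We write $\Sel(K_n,-)$ for Bloch--Kato Selmer groups and $\Sha(K_n,A)$ for the quotient of $\Sel(K_n,A)$ by its maximal divisible subgroup. Put $H^1(K_{n,p},-)=\bigoplus_{v\mid p}H^1(K_{n,v},-)$. Requiring classes to vanish at all $v\mid p$ gives the \emph{strict} Selmer group $\Sel^0(K_n,A)$, and imposing no condition there gives the \emph{relaxed} group $\Sel^\emptyset(K_n,A)$. When $p$ splits in $K$, the two \emph{BDP} Selmer groups are strict above one prime of $K$ over $p$ and relaxed above the other. Groups over $K_\infty$ are direct limits. Finally, let
\[
\Tam(K_n)=\prod_\lambda \#H^1_{\mathrm{ur}}(K_{n,\lambda},A)
\]
be the product of the Tamagawa numbers at the primes $\lambda$ of $K_n$ lying over rational primes $\ell\ne p$ that \emph{split} in $K$. It is constant for large $n$ (see \S\ref{sec:control}), and $\Tam(K_\infty)$ is its eventual value.

\subsection{Background}

By work of Kolyvagin and Gross, a Heegner point that is not divisible by $p$ generates the $p$-primary Selmer group of an elliptic curve over $K$, under mild hypotheses. Matar and Nekov\'a\v{r} \cite{MN} propagated this up the anticyclotomic tower at ordinary primes. Still at ordinary primes, there are versions for higher weight \cite{Mas} and for abelian varieties of $\mathrm{GL}_2$-type \cite{MMZ}. Matar \cite{Mat} treated supersingular elliptic curves at split primes.

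The result we improve is due to Lei, Mastella and Zhao \cite{LMZ}. They work under the generalized Heegner hypothesis, with $p$ split in $K$ and prime to $(k-2)!N\varphi(N)h_K$. They impose a non-anomalous condition at $p$ and a Tamagawa condition at every prime dividing $N$, and assume that $\Sel(K,A)$ is generated by a Heegner class which is primitive at a prime above $p$. They conclude that the BDP Selmer groups vanish, that $\Sel(K_n,A)\simeq(\fF/\fo)^{p^n}$, and that $\Sel(K_\infty,A)^\vee$ is free over $\Lambda$, of rank one if $f$ is ordinary and of rank two otherwise.

Without primitivity, Lei, Lim and M\"uller \cite{LLM} obtained an asymptotic formula for the order of $\Sha$ for supersingular elliptic curves at split primes. At inert primes, I\c{s}\i k and Lei \cite{IL} treat the complementary situation in which the ranks are bounded.

\subsection{Main results}

Our standing hypothesis is
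\begin{equation}\tag{Tors.}\label{tors}
H^0(K_v,A)=0\quad\text{for every }v\mid p.
\end{equation}
For a character $\chi$ of $\Gal(K_n/K)$, let $m(\chi)$ be its multiplicity in $\Sel(K_n,V)\otimes_\fF\overline{\Q}_p$. The role of the Heegner hypothesis is played by the condition
\begin{equation}\tag{Odd.}\label{odd}
m(\chi)\text{ is odd for every finite order character }\chi\text{ of }\Gamma.
\end{equation}
If $p$ splits in $K$ or $p\nmid N$, then \eqref{odd} just says that $\Sel(K,A)$ has odd corank (Proposition~\ref{prop:kind}).

\begin{mainThm}\label{thmA}
Assume \eqref{tors}. If $p$ divides $N$ and does not split in $K$, assume also \eqref{odd}. Consider the statements:
\begin{enumerate}
\item[(a)] $\Tam(K)=1$, and $\Sel(K,A)=(\fF/\fo)\cdot z$ for a class $z\in\Sel(K,T)$ whose image in $H^1(K_p,T)$ is not divisible by $\varpi$;
\item[(b)] $\Sel(K_n,A)\simeq(\fF/\fo)^{p^n}$ for all $n\ge0$;
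\item[(c)] $\Sel(K,A)$ has odd corank and $\Sel(K_\infty,A)^\vee$ is free of rank two over $\Lambda$.
\end{enumerate}
Then the following hold.
\begin{enumerate}
\item Statement \textup{(a)} implies \textup{(b)}. It also implies that the strict Selmer groups vanish in the tower, as do the BDP Selmer groups if $p$ splits, and that there are $\Lambda$-isomorphisms $\Sel(K_n,A)^{\oplus2}\simeq H^1_\bff(K_{n,p},A)$.
\item If $f$ is non-ordinary, then \textup{(a)}, \textup{(b)} and \textup{(c)} are equivalent.
\item Let $f$ be ordinary, with $H^0(K_v,A^-)=0$ for $v\mid p$. If $\Tam(K)=1$ and $\Sel(K,A)\simeq\fF/\fo$, then $\Sel(K_n,A)^\vee\simeq\Lambda/\omega_n$ for all $n$, and $\Sel(K_\infty,A)^\vee\simeq\Lambda$.
\end{enumerate}
\end{mainThm}

The next two theorems dispense with (a). Let $H=\varprojlim H^1(K_{n,p},T)$, and let $Z\subset H$ be the image of the global Iwasawa cohomology of $T$. Let $Z'\subset H$ consist of the elements having a non-zero $\Lambda$-multiple in $Z$, let $Z'_n$ be the image of $Z'$ in $H^1(K_{n,p},T)$, and put
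\[
\cH_n=Z'_n\cap H^1_\bff(K_{n,p},T).
\]
For commensurable lattices we write $[B:B']=[B:B\cap B']/[B':B\cap B']$.

\begin{mainThm}\label{thmB}
Assume \eqref{tors} and \eqref{odd}, and let $n\ge0$ be such that $\Sel^0(K_n,A)$ is finite. Then $\Sel(K_n,A)$ has corank $p^n$, and localization identifies $\Sel(K_n,T)$ with a lattice commensurable with $\cH_n$. The $\Lambda$-module $\Sel^0(K_\infty,A)^\vee\oplus Z'/Z$ is torsion, and if $\xi$ is its characteristic series, then
\[
\#\Sha(K_n,A)\cdot\Tam(K_n)=[\Sel(K_n,T):\cH_n]^2\cdot\#\Lambda/(\xi,\omega_n).
\]
If $\Sel^0(K_\infty,A)$ is finite, this holds for all $n$, with $\xi=1$ and with $\cH_n$ equal to the group of Selmer classes that lift to global Iwasawa cohomology.
\end{mainThm}

\begin{mainThm}\label{thmC}
Assume \eqref{tors} and \eqref{odd}, and let $f$ be non-ordinary.
\begin{enumerate}
\item Suppose that $\Sel^0(K_\infty,A)$ is finite, of order $y$. Then $\Sel(K_\infty,A)^\vee$ is isomorphic to a submodule of $\Lambda^2$ of index $y\cdot\Tam(K_\infty)$. There is an ideal $J\subseteq\Lambda$, generated by two elements, such that for all large $n$
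\[
\Sha(K_n,A)\simeq(\Lambda/J)^{\oplus2},\qquad \#\Sha(K_n,A)=y^2\cdot\Tam(K_\infty).
\]
\item If $\Sel^0(K_\infty,A)$ is infinite, then either $\Sel(K_n,A)$ has corank greater than $p^n$ for all large $n$, or $\#\Sha(K_n,A)\to\infty$.
\item Let $p$ split in $K$. Then $\Sel^0(K_\infty,A)$ is finite if and only if the dual of a BDP Selmer group over $K_\infty$ is torsion, with characteristic series $g$ prime to $g^\iota$. In that case $(g)=(\cL^2)$ for some $\cL\in\Lambda$, and $J=(\cL,\cL^\iota)$.
\end{enumerate}
\end{mainThm}

\begin{rem}
The vanishing of $H^0(K_v,A)$ and of $H^0(K_v,A^-)$ is what \cite[Lemma 4.1]{LMZ} extracts from the conditions imposed there on $p$, $k$ and $a_p$. Beyond this, Theorem~\ref{thmA} places no restriction on the weight, the class number or the discriminant, and it needs no Tamagawa condition at non-split primes. Part (3) is in the line of \cite{MN,Mas} and is included for completeness.

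No result of \cite{LMZ} is used below. In particular we do not use the argument for the surjectivity of localization in \cite[Corollary 5.4]{LMZ}, which we could not follow: it does not involve the dihedral structure of the tower, while the analogous surjectivity fails in the cyclotomic tower. That corollary follows from Theorem~\ref{thmA}(1), since an injection between cofree modules of equal corank is bijective.
\end{rem}

\begin{rem}
By Theorem~\ref{thmA}(2), local primitivity is a real constraint. For example, take $p=3$, the curve $E\colon y^2+xy+y=x^3-x^2$ of conductor $53$, and $P=(0,0)$. We have $\#E(\mathbf F_3)=7$, so $E$ is supersingular at $3$ and \eqref{tors} holds for every $K$. As $\#E(\mathbf F_5)=6$ and $2P=(1,-2)$, the point $P$ is not in $3E(\Q)$, hence not in $3E(K)$. But $7P$ has $x$-coordinate $40/81$, so $P\in3E(\Q_3)$. Thus $\Sel^0(K,A)\ne0$, and (b) fails for \emph{every} imaginary quadratic field $K$.
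\end{rem}

\begin{rem}
For split $p$, Theorem~\ref{thmB} is related to the formulas for BDP Selmer groups in \cite[\S3]{JSW} and \cite{LLM}. Those groups are not available for other $p$. The formula has the shape predicted by the Birch and Swinnerton-Dyer conjecture, with $\cH_n$ in place of a module of Heegner points, but we prove no comparison with Heegner cycles. We do not determine the rate of growth in Theorem~\ref{thmC}(2), and we do not treat $p=2$ or the failure of \eqref{tors}.
\end{rem}

\subsection{Strategy of proof}

Complex conjugation turns the Tate pairing on $H$ into a split quadratic form of rank four over $\Lambda$. Such a form is a tensor product $U\otimes W$ of two symplectic planes, and its isotropic planes fall into two families. In \S\ref{sec:local} we show that \eqref{odd} puts all the Bloch--Kato subspaces in one family. It follows that the integral Bloch--Kato conditions have the form $\cF_n\otimes W$, although we never compute $\cF_n$. The global classes lie in the other family, so that $Z'=U\otimes w$ for a vector $w\in W$, whose coordinates generate $J$. This reduces Theorem~\ref{thmB} to a computation with Koszul complexes (\S\ref{sec:index}). In the non-ordinary case $\cF_n$ tends to zero (\S\ref{sec:norms}), which gives the remaining statements (\S\ref{sec:nonord}).

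Reading parity from the relative position of isotropic subspaces is an idea of Mazur and Rubin \cite{MR}. For self-dual families of rank two it underlies the local sign decomposition of \cite{BKNO}. Our argument at non-split primes is a local form of the deformation method of Nekov\'a\v{r} and Pottharst--Xiao \cite{PX}. The use of the Fargues--Fontaine curve for universal norms follows Ponsinet \cite{Pon}.

\section{Selmer groups}\label{sec:selmer}

Hypothesis \eqref{tors} is in force from now on. It is convenient to work over $\Q$. Let $\Delta=\Gal(K_\infty/\Q)$ and fix $c\in\Delta\smallsetminus\Gamma$. Every element of $\Delta\smallsetminus\Gamma$ is an involution. Let $G_\Q$ act on $\rho=\fo[[\Delta]]$ by left multiplication, and $\Lambda$ by right multiplication. For $g,h\in\Delta$, define $(g,h)$ to be $cg^{-1}h$ if this lies in $\Gamma$, and $0$ otherwise. This extends to a perfect, symmetric, $G_\Q$-invariant $\Lambda$-bilinear form on $\rho$, for which the basis vectors $1$ and $c$ are isotropic. Hence $\bT=T\otimes_\fo\rho$ has a perfect alternating pairing with values in $\Lambda(1)$, and the resulting cup products on $H^1$ are symmetric.

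Put $\bT_n=\bT/\omega_n$ and $\bA_n=\bT_n\otimes\fF/\fo$. By Shapiro's lemma, their cohomology and Selmer groups over $\Q$ are those of $T$ and $A$ over $K_n$. Taking the coefficient of the identity turns a perfect $\Lambda/\omega_n$-valued pairing into a perfect $\fo$-valued one. We let $\Lambda$ act on duals by $(\lambda\phi)(x)=\phi(\lambda x)$. Other conventions differ by $\iota$, which does not affect our statements, by complex conjugation. For a character $\chi$ of $\Gamma$ put $V_\chi=\bT\otimes_{\Lambda,\chi}\fF(\chi)$. If $\chi$ has finite order, then $m(\chi)=\dim\Sel(\Q,V_\chi)$.

For $\ell\ne p$, the Weil--Deligne representation of $V$ at $\ell$ is pure of weight $-1$, by Deligne and Carayol. So $H^0(\Q_\ell,\bT_n)=0$, and $H^1(\Q_\ell,\bT_n)$ and $H^1(\Q_\ell,\bA_n)$ are finite. The Bloch--Kato subgroup is all of the first group, and is zero in the second. Let $\Sigma$ be the set of places dividing $Np\,\mathrm{disc}(K)\infty$, and $\Q_\Sigma$ the maximal extension of $\Q$ unramified outside $\Sigma$. Set
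\begin{gather*}
H_n=H^1(\Q_p,\bT_n),\qquad H_n^\bff=H^1_\bff(\Q_p,\bT_n),\qquad Z_n=H^1(\Q_\Sigma/\Q,\bT_n),\\
X_n=\Sel^\emptyset(K_n,A)^\vee,\qquad M_n=\Sel(K_n,A)^\vee,\qquad Y_n=\Sel^0(K_n,A)^\vee,
\end{gather*}
and $X=\varprojlim X_n$, $Y=\varprojlim Y_n$. Thus $H=H^1(\Q_p,\bT)$, and $Z$ is the image of $\varprojlim Z_n$. The subscript ``tors'' always means $\fo$-torsion, so $(M_n)_\tors=\Sha(K_n,A)^\vee$.

\begin{lem}\label{lem:free}
The module $H$ is free of rank four over $\Lambda$, and its pairing is perfect. We have $H\otimes_\Lambda R=H^1(\Q_p,\bT\otimes_\Lambda R)$ if $R$ is a finite $\Lambda$-algebra, or is obtained from one by inverting $p$. In particular $H_n=H/\omega_nH$.
\end{lem}

\begin{proof}
The complex $R\Gamma(\Q_p,\bT)$ is perfect and commutes with these base changes \cite[Proposition 1.6.5]{FK}. By \eqref{tors}, local duality and the Euler characteristic formula, the cohomology of $\bT/\fm$ is concentrated in degree one, where it has dimension four and a perfect pairing. Nakayama's lemma gives the claims.
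\end{proof}

By \cite[Proposition 3.8 and Corollary 3.8.4]{BK}, the submodule $H_n^\bff$ is its own orthogonal complement. Likewise, for $\chi$ of finite order, $H^\bff_\chi=H^1_\bff(\Q_p,V_\chi)$ is an isotropic plane in $H_\chi=H\otimes_\Lambda\fF(\chi)$.

\begin{lem}\label{lem:PT}
There is an exact sequence $Z_n\to H_n\to X_n\to Y_n\to0$, and $M_n$ is the cokernel of $H_n^\bff\to X_n$. The torsion-free quotients of $X_n$ and $M_n$ are $\Hom_\fo(Z_n,\fo)$ and $\Hom_\fo(\Sel(K_n,T),\fo)$, and $H_n$ maps to them by the local pairing. The image of $Z_n$ in $H_n$ is isotropic of rank $2p^n$, and $\rank_\fo X_n=2p^n+\rank_\fo Y_n$. If $Y_n$ is finite, then $Z_n\to H_n$ is injective.
\end{lem}

\begin{proof}
The first sentence is local and global duality \cite[Theorem 1.7.3]{Rub}. Since $H^0(\Q,\bA_n)=0$, the modules $Z_n$, $\Sel(K_n,T)$ and $\ker(Z_n\to H_n)$ are the Tate modules of the relaxed, Bloch--Kato and strict Selmer groups. This gives the second and the last sentences. Isotropy follows from the reciprocity law, because the local groups away from $p$ are finite. If the image of $Z_n$ has rank $s$, then $\rank X_n-\rank Y_n$ equals $s$ by the description of Tate modules, and $4p^n-s$ by the exact sequence.
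\end{proof}

Passing to the limit, we obtain an exact sequence
\begin{equation}\label{eq:PT}
0\to H/Z\to X\to Y\to0.
\end{equation}

\section{Control theorem}\label{sec:control}

Let $\ell\ne p$. If $\ell$ does not split in $K$, then the prime above it splits completely in $K_\infty$, since $c$ both fixes and inverts its Frobenius. If $\ell$ splits in $K$, it is finitely decomposed in $K_\infty$ \cite{Bri}, and for $\lambda\mid\ell$ the field $K_{\infty,\lambda}$ is the unramified $\Z_p$-extension of $K_{n,\lambda}$. Then $H^1_{\mathrm{ur}}(K_{n,\lambda},A)$ is the cokernel of $\mathrm{Frob}-1$ on $H^0(K_{\infty,\lambda},A)$. This endomorphism has finite kernel, so it is surjective on the divisible part. We may therefore replace $H^0(K_{\infty,\lambda},A)$ by its finite quotient modulo that part. It follows that $\Tam(K_n)$ is eventually the product of the orders of these quotients, and that $\Tam(K)=1$ if and only if $\Tam(K_\infty)=1$.

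\begin{prop}\label{prop:control}
The maps $X/\omega_nX\to X_n$ and $Y/\omega_nY\to Y_n$ are surjective, with kernels of order at most $\Tam(K_n)$. Hence $X$ and $Y$ are finitely generated, and $\rank_\Lambda X=2+\rank_\Lambda Y$. If $Y_n$ is finite, then $X[\omega_n]=0$ and the first kernel has order exactly $\Tam(K_n)$.
\end{prop}

\begin{proof}
Put $\Gamma_n=\Gal(K_\infty/K_n)$. Let $\cP_n=\bigoplus_\lambda H^1(K_{n,\lambda},A)$, summed over the finite primes $\lambda\nmid p$ above $\Sigma$, and let $\cP_\infty=\varinjlim\cP_n$. By inflation--restriction and the discussion above, $\cP_n\to\cP_\infty^{\Gamma_n}$ is surjective with kernel of order $\Tam(K_n)$. As $\Gamma$ is pro-$p$, \eqref{tors} gives $H^0(K_{\infty,v},A)=0$ for $v\mid p$. So the local restriction maps at $p$ are injective, and $H^1(\Q_\Sigma/K_n,A)=H^1(\Q_\Sigma/K_\infty,A)^{\Gamma_n}$. The snake lemma gives the first assertion. The second then follows from Nakayama's lemma and Lemma~\ref{lem:PT}.

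Let $Y_n$ be finite. The local groups $H^2$ of $\bA_n$ vanish, so Poitou--Tate duality gives an exact sequence
\[
H^1(\Q_\Sigma/K_n,A)\to\cP_n\oplus H_n^\vee\to Z_n^\vee\to H^2(\Q_\Sigma/K_n,A)\to0.
\]
Here $H_n^\vee\to Z_n^\vee$ is onto, by Lemma~\ref{lem:PT}. Thus $H^2(\Q_\Sigma/K_n,A)=0$, and $H^1(\Q_\Sigma/K_n,A)$ surjects onto $\cP_n$, hence onto $\cP_\infty^{\Gamma_n}$. The first surjection identifies $\Sel^\emptyset(K_\infty,A)^{\Gamma_n}/\Sel^\emptyset(K_n,A)$ with $\ker(\cP_n\to\cP_\infty)$. The second shows that $\Sel^\emptyset(K_\infty,A)_{\Gamma_n}$ injects into $H^1(\Q_\Sigma/K_\infty,A)_{\Gamma_n}$. By the Hochschild--Serre spectral sequence, the latter injects into $H^2(\Q_\Sigma/K_n,A)=0$.
\end{proof}

\section{Local cohomology as a quadratic space}\label{sec:local}

The reduction of $H_0^\bff$ is an isotropic plane in $H/\fm H$, so this quadratic space is split. A perfect symmetric form over $\Lambda$ is determined by its reduction, as one sees by diagonalizing it and applying Hensel's lemma. We can therefore fix an isometry
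\[
H=U\otimes_\Lambda W,\qquad U=W=\Lambda^2,\qquad (u\otimes w,u'\otimes w')=\det(u,u')\det(w,w').
\]

Let $E$ be a field which is a $\Lambda$-algebra. The isotropic vectors of $U_E\otimes W_E$ are the pure tensors. So an isotropic plane is either of the \emph{first kind}, $l\otimes W_E$, or of the \emph{second kind}, $U_E\otimes l$, where $l$ is a line. Planes of the same kind meet in dimension $0$ or $2$, and planes of different kinds meet in a line. The first kind is characterized by stability under $\End(W)$, and the second by stability under $\End(U)$. A direct summand over a domain inherits such stability from its generic fibre. Hence:
\begin{equation}\label{eq:constant}
\parbox{0.82\textwidth}{if the $\Lambda$-algebra $B$ is a domain, all fibres of an isotropic direct summand of rank two of $H\otimes_\Lambda B$ are of the same kind.}
\end{equation}
Interchanging $U$ and $W$ if necessary, we arrange that the plane $H^\bff_1$ attached to the trivial character is of the first kind.

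\begin{lem}\label{lem:parity}
Let $\chi$ have finite order. Then $m(\chi)\equiv m(1)\pmod2$ if and only if $H^\bff_\chi$ is of the first kind.
\end{lem}

\begin{proof}
Let $\cO$ be the ring of integers of $\fF(\chi)$, with uniformizer $\pi$. For $\psi\in\{1,\chi\}$ put $T_\psi=\bT\otimes_{\Lambda,\psi}\cO$. These lattices have the same reduction $\overline T$. The image $L_\ell(\psi)$ of $H^1_\bff(\Q_\ell,T_\psi)$ in $H^1(\Q_\ell,\overline T)$ is its own orthogonal complement. We use the formula of Mazur and Rubin,
\[
m(\chi)-m(1)\equiv\sum_\ell\delta_\ell\pmod 2,\qquad \delta_\ell=\dim L_\ell(1)/\bigl(L_\ell(1)\cap L_\ell(\chi)\bigr).
\]
It results from \cite[Theorem 1.4]{MR} and the skew-symmetry of Flach's pairing \cite{Fla}; see \cite[\S1.3.1]{BKNO} for the statement in this generality. By \eqref{eq:constant} with $B=\cO$, the term $\delta_p$ is even exactly when $H^\bff_\chi$ is of the first kind. It remains to see that $\delta_\ell$ is even for $\ell\neq p$.

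If $\ell$ does not split in $K$, its decomposition group in $\Delta$ is $\{1,c'\}$ with $c'\notin\Gamma$, and this group permutes the basis $1,c'$ of $\rho$. So the identity of $\overline T$ lifts to a $G_{\Q_\ell}$-isomorphism $T_1\simeq T_\chi$, and $\delta_\ell=0$.

If $\ell$ splits, then $\rho=\Lambda\oplus c\Lambda$ decomposes $T_\psi$ locally into two isotropic summands $T'_\psi$ and $T''_\psi$, dual to each other. Accordingly $L_\ell(\psi)=L'(\psi)\oplus L'(\psi)^\perp$, where $L'(\psi)=H^1(\Q_\ell,T'_\psi)/\pi$. As $H^1(\Q_\ell,T'_\psi)$ is finite and $H^0(\Q_\ell,T'_\psi)=0$, the dimension of $L'(\psi)$ is that of $H^0(\Q_\ell,T'_\psi/\pi)$, which does not depend on $\psi$. The two summands therefore contribute equally to $\delta_\ell$.
\end{proof}

\begin{prop}\label{prop:kind}
If $p$ splits in $K$ or $p\nmid N$, then $H^\bff_\chi$ is of the first kind for every $\chi$ of finite order. In these cases \eqref{odd} holds as soon as $\Sel(K,A)$ has odd corank.
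\end{prop}

\begin{proof}
The second claim follows from the first and Lemma~\ref{lem:parity}. If $p$ splits, then $\rho=\Lambda\oplus c\Lambda$ gives $H=H_v\oplus H_{\bar v}$, with isotropic summands of rank two corresponding to the two primes of $K$ above $p$. Each $H_\chi^\bff$ meets the fibre of either summand in a line. By \eqref{eq:constant}, both summands are of the second kind and every $H^\bff_\chi$ is of the first.

Now let $p\nmid N$ and fix $\chi$. We may enlarge $\fF$. There is then a $\varphi$-stable line in $D_{\mathrm{cris}}(V)$ different from $\Fil^0$. Otherwise $\varphi$ would have a single eigenvalue, of valuation $-1/2$, and would preserve the line $\Fil^0=\Fil^{k/2-1}$, contrary to weak admissibility. By \cite[\S2.4]{BC}, this line gives an exact sequence
\[
0\to D^+\to D_\rig(V)\to D^-\to0
\]
of crystalline $(\varphi,\Gamma)$-modules over the Robba ring, where $D^+$ has rank one and weight $k/2$.

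Let $B$ be the affinoid algebra of a closed disc of characters of $\Gamma$ containing $1$ and $\chi$. It is a principal ideal domain. Put $\cD^\pm=D^\pm\otimes D_\rig(\rho\otimes_\Lambda B)$. The cohomology of a $(\varphi,\Gamma)$-module over $B$ is given by a perfect complex in degrees $[0,2]$ compatible with base change. It satisfies duality and the Euler characteristic formula, and it agrees with Galois cohomology, including cup products at closed points, when the module comes from a representation \cite{Liu}, \cite[\S\S2.3, 4.4]{KPX}. Comparing fibres gives $H^1(\Q_p,\bT\otimes B)=H\otimes B$. Let $I\subset H\otimes B$ be the saturation of the image of $H^1(\cD^+)$. The alternating form on $D_\rig(V)$ vanishes on $D^+$, so this image is isotropic at every closed point. Hence $I$ is an isotropic direct summand, of rank at most two.

Let $\psi\in\{1,\chi\}$. The eigenvalues of $\varphi$ on $D_{\mathrm{cris}}(V)$ have complex absolute value $p^{-1/2}$, so they are not roots of unity, and $H^0(\cD^\pm_\psi)=0$. By duality $H^2(\cD^+_\psi)=0$. Thus $H^1(\cD^+_\psi)$ has dimension two and injects into $H_\psi$. The tangent space of $\cD^+_\psi$ also has dimension two, so $H^1(\cD^+_\psi)=H^1_\bff(\cD^+_\psi)$ by the Bloch--Kato dimension formula \cite[Corollary 1.4.5]{Ben}. Its image is therefore $H^\bff_\psi$. Moreover $H^2(\cD^+)$ vanishes near $\psi$, so $H^1(\cD^+)\to H^1(\cD^+_\psi)$ is surjective. Hence $I$ has rank two and has both $H^\bff_1$ and $H^\bff_\chi$ as fibres. We conclude by \eqref{eq:constant}.
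\end{proof}

Call a submodule $\cF$ of a free $\Lambda$-module $U'$ of rank two \emph{$n$-regular} if $U'/\cF$ is $\fo$-free and $(U'/\cF)[1/p]\simeq(\Lambda/\omega_n)[1/p]$. Such a quotient has projective dimension one, so $\cF$ is the image of a $2\times2$ matrix $C$ with determinant $\omega_n$. Up to sign, the adjugate of $C$ has the same entries as $C$. Since $C\cdot\mathrm{adj}(C)=\omega_n$, we get, for any ideal $\fa$,
\begin{equation}\label{eq:adj}
\cF\subset\fa U'\quad\Longrightarrow\quad\omega_nU'\subset\fa\cF.
\end{equation}

\begin{prop}\label{prop:tensor}
Assume \eqref{odd}. The inverse image of $H_n^\bff$ in $H$ is $\cF_n\otimes W$, for an $n$-regular submodule $\cF_n\subset U$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:parity} we have $H^\bff_\chi=l_\chi\otimes W_\chi$ for a line $l_\chi\subset U_\chi$. Let $\cF_n$ be the set of $u\in U$ that specialize into $l_\chi$ for all characters $\chi$ of $\Gal(K_n/K)$. An element of $H$ maps into $H^\bff_n$ exactly when it specializes into $H^\bff_\chi$ for all these $\chi$. In terms of a basis $w_1,w_2$ of $W$, this holds for $u_1\otimes w_1+u_2\otimes w_2$ exactly when $u_1,u_2\in\cF_n$. Finally $(U/\cF_n)^2\simeq H_n/H_n^\bff$ is $\fo$-free, and each of its $\chi$-components has dimension two.
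\end{proof}

\section{The index formula and its consequences}\label{sec:index}

In this section we assume \eqref{odd}, except in the proof of Theorem~\ref{thmA}, where it is verified.

\begin{prop}\label{prop:global}
If $Y$ is $\Lambda$-torsion, then $Z'=U\otimes w$ for a vector $w=(a,b)\in W$ with coprime coordinates.
\end{prop}

\begin{proof}
By \eqref{eq:PT}, Lemma~\ref{lem:PT} and Proposition~\ref{prop:control}, the module $Z$ is isotropic of rank two. The classification over the fraction field of $\Lambda$ shows that $Z'$ is $u\otimes W$ or $U\otimes w$, for a vector with coprime coordinates. Choose $\chi$ of finite order outside the support of the torsion modules $Y$ and $Z'/Z$. Then $X\otimes_\Lambda\fF(\chi)=H_\chi/Z'_\chi$, where $Z'_\chi$ is a plane of the same kind as $Z'$. By Lemma~\ref{lem:PT},
\[
m(\chi)=\dim H_\chi/(Z'_\chi+H^\bff_\chi)=\dim(Z'_\chi\cap H^\bff_\chi).
\]
This is odd and $H^\bff_\chi$ is of the first kind, so $Z'$ is of the second kind.
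\end{proof}

In this situation we put $J=(a,b)$, an ideal of finite index in $\Lambda$. The ring $\Lambda/J$ is zero or a complete intersection, so it is isomorphic to its Pontryagin dual. The map
\begin{equation}\label{eq:mu}
\mu\colon H\to U,\qquad u\otimes x\mapsto\det(w,x)u,
\end{equation}
has kernel $Z'$ and image $JU$, and it sends $\cF_n\otimes W$ onto $J\cF_n$.

\begin{lem}\label{lem:koszul}
If a $\Lambda$-module $Q$ is free of finite rank over $\fo$, then $\#\bigl(Q\otimes_\Lambda(W/\Lambda w)\bigr)_\tors=\#Q/JQ$. This number is the same for $Q=U/\cF_n$ and for $Q=\cF_n/\omega_nU$.
\end{lem}

\begin{proof}
The Koszul complex $Q\to Q^2\to Q$ of $(a,b)$ has finite homology, and its middle homology is the torsion module in question. Replacing $a$ by $a+\lambda b$ for a suitable $\lambda\in\fo$, we may assume that $a$ is injective on $Q$. The middle and last homology groups are then the kernel and the cokernel of $b$ on the finite module $Q/aQ$, so they have the same order.

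The two modules named are the cokernels of $C$ and of $\mathrm{adj}(C)$, for a $2\times2$ matrix $C$, and $\mathrm{adj}(C)$ is conjugate to the transpose of $C$. Since $\Lambda/J$ is self-dual, the cokernel of the transpose on $(\Lambda/J)^2$ is dual to the kernel of $C$ on $(\Lambda/J)^2$. That kernel has the same order as the cokernel of $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
By Proposition~\ref{prop:control}, $Y/\omega_nY$ is finite and $X[\omega_n]=0$. So $Y$ and $Z'/Z\subset X$ are torsion modules with characteristic series prime to $\omega_n$. We regard $Z_n$ as a submodule of $H_n$. The image of $Z$ lies in $Z_n$ and has finite index in $Z'_n$, and both $Z_n$ and $Z_n'$ have rank $2p^n$. They therefore have the same $\fo$-saturation $S$ in $H_n$. The module $P=S\cap H^\bff_n$ is the common saturation of $\cH_n$ and of $\Sel(K_n,T)=Z_n\cap H_n^\bff$. Its $\chi$-component is the line $l_\chi\otimes w$, so it has rank $p^n$. Put
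\[
s=[S:Z_n],\qquad s'=[S:Z'_n],\qquad i=[P:\Sel(K_n,T)],\qquad i'=[P:\cH_n].
\]

\emph{Step 1: global duality.} For a submodule $B\subset S$ of finite index, let $\tau(B)$ be the order of the torsion of $H_n/(B+H_n^\bff)$. Then
\begin{equation}\label{eq:tau}
\tau(B)=\tau(S)\,[S+H_n^\bff:B+H_n^\bff]=\tau(S)\,[S:B]/[P:B\cap H_n^\bff].
\end{equation}
By Lemma~\ref{lem:PT}, the modules $H_n/Z_n\subset X_n$ and $H_n/(Z_n+H^\bff_n)\subset M_n$ both have index $\#Y_n$. Since the pairing on $H_n$ is perfect, their images in the torsion-free quotients of $X_n$ and $M_n$ have indices $s$ and $i$. The torsion of $H_n/Z_n$ has order $s$. Hence $\#(X_n)_\tors=\#Y_n$, and with Proposition~\ref{prop:control} we obtain
\begin{equation}\label{eq:torsion}
\#(X/\omega_nX)_\tors=\Tam(K_n)\,\#Y_n,\qquad \#\Sha(K_n,A)=\tau(Z_n)\,\#Y_n/i.
\end{equation}

\emph{Step 2: the local terms.} As $U/\cF_n$ has no non-zero element killed by $J$, we have $(U\otimes w)\cap(\cF_n\otimes W)=\cF_n\otimes w$. So the modules
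\[
H_n/(Z'_n+H_n^\bff),\qquad H_n^\bff/\cH_n,\qquad H_n/Z'_n
\]
are the tensor products of $W/\Lambda w$ with $U/\cF_n$, $\cF_n/\omega_nU$ and $U/\omega_nU$ respectively. Lemma~\ref{lem:koszul} gives $\tau(Z'_n)=i'$ and $s'=[U:JU+\omega_nU]$. By \eqref{eq:tau} we have $\tau(Z_n)=\tau(Z'_n)\,si'/(s'i)$. Therefore
\begin{equation}\label{eq:step2}
\#\Sha(K_n,A)=(i'/i)^2\cdot\#Y_n\cdot s/s'.
\end{equation}

\emph{Step 3: an Euler characteristic.} For a map $\phi$ with finite kernel and cokernel, put $q(\phi)=\#\coker\phi/\#\ker\phi$. Let $\alpha$ and $\beta$ be the reductions modulo $\omega_n$ of the maps $H/Z\to X$ and $\mu\colon H/Z\to U$. None of these three modules has $\omega_n$-torsion. The first map is injective with cokernel $Y$, and the second has kernel $Z'/Z$ and finite cokernel. A torsion $\Lambda$-module $B$ with characteristic series $g$ prime to $\omega_n$ satisfies $\#(B/\omega_nB)/\#B[\omega_n]=\#\Lambda/(g,\omega_n)$. So the snake lemma gives $q(\alpha)/q(\beta)=\#\Lambda/(\xi,\omega_n)$.

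On the other hand, $q(\phi)$ is the index of the image of $\phi$ in the torsion-free quotient of the target, multiplied by the order of the torsion of the target and divided by that of the source. The indices for $\alpha$ and $\beta$ are $s$ and $s'$. By \eqref{eq:torsion},
\[
\#\Lambda/(\xi,\omega_n)=\Tam(K_n)\cdot\#Y_n\cdot s/s'.
\]
Together with \eqref{eq:step2} this proves the formula. The last sentence of the theorem follows from the equality $Z=Z'$ in the next proposition.
\end{proof}

\begin{prop}\label{prop:finite}
Suppose that $Y$ is finite. Then $Z=Z'$, and $\mu$ extends to an embedding of $X$ in $U$ with
\[
JU\subset X\subset U,\qquad [X:JU]=\#Y,\qquad [U:X]=\#Y\cdot\Tam(K_\infty).
\]
We have $M_n=X/(\fb_n+J\cF_n)$, where $\fb_n=\ker(X\to X_n)$ is contained in $\omega_nU$. If $p$ splits, then in a suitable basis of $W$ the duals of the two BDP Selmer groups over $K_\infty$ are $X/aU$ and $X/bU$, and $(b)=(a^\iota)\ne0$.
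\end{prop}

\begin{proof}
Let $X'$ be the $\Lambda$-torsion submodule of $X$. For every $n$ we have $X[\omega_n]=0$, so $X'/\omega_nX'$ is finite. It embeds in $X/\omega_nX$, so its order is bounded, by \eqref{eq:torsion}. Thus $X'$ is finite, and $X'=0$ because $X[\omega_0]=0$. Now \eqref{eq:PT} shows that $Z=Z'$, and that the torsion-free module $X$ contains $H/Z\simeq JU$ with index $\#Y$. So $X$ lies in the reflexive hull $U$ of $JU$. For large $n$ we have $\omega_nU\subset X$, and then $(X/\omega_nX)_\tors=\omega_nU/\omega_nX\simeq U/X$. Formula \eqref{eq:torsion} gives $[U:X]$. Since $\fb_n/\omega_nX$ is finite and $U/\omega_nU$ is $\fo$-free, we have $\fb_n\subset\omega_nU$. The formula for $M_n$ is Lemma~\ref{lem:PT}.

Let $p$ split. The summands $H_v$ and $H_{\bar v}$ are stable under $\End(U)$, by the proof of Proposition~\ref{prop:kind}. So they are $U\otimes w_1$ and $U\otimes w_2$ for a basis $w_1,w_2$ of $W$. By local duality, the duals of the BDP Selmer groups are the quotients of $X$ by the images of these summands, which are $bU$ and $aU$. Complex conjugation exchanges the two groups and inverts $\Gamma$. Comparing ranks, we see that neither $a$ nor $b$ is zero. Comparing characteristic ideals, we get $(b^2)=(a^2)^\iota$.
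\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}, parts \textup{(1)} and \textup{(3)}]
Consider the auxiliary statement
\[
\text{(a$'$)}\qquad \Tam(K)=1,\quad \Sel^0(K,A)=0,\quad\text{and \eqref{odd} holds.}
\]
If $\Sel(K,A)\simeq\fF/\fo$ and $z$ generates $\Sel(K,T)$, then $\Sel^0(K,A)=0$ exactly when the image of $z$ in $H_0$ is not divisible by $\varpi$. With Proposition~\ref{prop:kind}, this shows that (a) implies (a$'$).

Assume (a$'$). Then $\Tam(K_\infty)=1$, and $Y=0$ by Proposition~\ref{prop:control} and Nakayama's lemma. Proposition~\ref{prop:finite} gives $J=\Lambda$, $X=U$ and $M_n=U/\cF_n$. This module is $\fo$-free of rank $p^n$, which is (b). In particular (a$'$) implies (a), so the two are equivalent. Also $H^1_\bff(K_{n,p},A)^\vee=H_n/H_n^\bff\simeq M_n^{\oplus2}$. If $p$ splits, then $J=(a,a^\iota)=\Lambda$ forces $a$ and $b$ to be units. So the BDP Selmer groups vanish over $K_\infty$, and hence over every $K_n$. This proves (1).

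For (3), put $\bT^+=(T\cap V^+)\otimes\rho$. The reductions of $\bT^+$ and $\bT/\bT^+$ modulo $\fm$ are Cartier dual to each other and have no local invariants. As in Lemma~\ref{lem:free}, it follows that $H^+=H^1(\Q_p,\bT^+)$ is a free direct summand of $H$ of rank two, compatible with base change. The weight of $V^+$ is positive, so the Bloch--Kato dimension formula shows that $H^+/\omega_n\subset H_n^\bff$. Both are saturated of the same rank, so they are equal. By Proposition~\ref{prop:control}, $M_n=M/\omega_nM$ with $M=\coker(H^+\to X)$. Since $M_0\simeq\fo$, the module $M$ is cyclic. Condition \eqref{odd} holds and gives $\rank_\fo M_n\ge p^n$ for all $n$, so $M\simeq\Lambda$.
\end{proof}

\section{Results on universal norms}\label{sec:norms}

We need one further local input. It does not require \eqref{odd}.

\begin{prop}\label{prop:norms}
If $f$ is non-ordinary, then $\varprojlim H_n^\bff=0$. Consequently $\Sel(K_\infty,A)=\Sel^\emptyset(K_\infty,A)$.
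\end{prop}

Statements of this type were proved for abelian varieties by Coates and Greenberg \cite{CG}, for non-negative Hodge--Tate weights by Ponsinet \cite{Pon}, and for the cyclotomic tower by Perrin-Riou \cite{PR} and Berger \cite{Ber}. These references do not cover higher weight at a non-split prime, so we include a proof.

The primes above $p$ ramify in $K_\infty$, so there are finitely many of them. Fix one, and let $L=\bigcup L_n$ be the corresponding local tower. After discarding finitely many layers, $L/L_0$ is a totally ramified $\Z_p$-extension, and the completion of $L$ is perfectoid. Put $r=k/2$. With Fontaine's usual notation, set
\[
A_r=A_{\mathrm{inf}}/(\ker\theta)^r,\qquad B_r=A_r[1/p]=B_\dR^+/t^r,\qquad I_r=(\ker\theta)^{r-1}/(\ker\theta)^r.
\]
Then $B_r$ is a Banach space with unit ball $A_r$, it contains $\overline\Q_p$, and $I_r$ is free of rank one over $\cO_{\Cp}$.

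\begin{lem}\label{lem:approx}
For every $m\ge0$, the image of $I_r^{G_L}$ in $B_r/(L+p^mA_r)$ is finite.
\end{lem}

\begin{proof}
Let $\cO$ be the ring of Witt vectors of the residue field of $L_0$, and $e$ the absolute ramification index of $L_0$. Let $\pi_n$ be a uniformizer of $L_n$, and $P_n\in\cO[x]$ its Eisenstein polynomial, of degree $ep^n$. By Tate's estimate for the different \cite[\S3.1]{Tat}, there is an integer $c_0\ge0$ with $v_p(P_n'(\pi_n))\ge n-c_0$ for all $n$. Let $x_n=[\pi_n^\flat]\in A_{\mathrm{inf}}$ be a Teichm\"uller lift of $\pi_n$. Then $P_n(x_n)$ generates $\ker\theta$, so $\epsilon_n=P_n(x_n)^{r-1}$ generates $I_r$. For $\sigma\in G_{L_n}$ we have
\[
\sigma P_n(x_n)-P_n(x_n)\equiv P_n'(x_n)(\sigma x_n-x_n)\pmod{(\ker\theta)^2}.
\]
Hence $G_{L_n}$ fixes $\epsilon_n$ modulo $p^{n-c_0}I_r$.

Let $y\in I_r^{G_L}$. By continuity, $G_{L_n}$ fixes $y$ modulo $p^{m+2}I_r$ for all large $n$. For large $n$, the coefficient $y/\epsilon_n\in\cO_{\Cp}$ is therefore fixed by $G_{L_n}$ modulo $p^{m+2}$. By Ax's theorem \cite{Ax} it lies in $\cO_{L_n}+p^m\cO_{\Cp}$. Thus any finite subset of $I_r^{G_L}$ lies in $\cO_{L_n}\epsilon_n+p^mI_r$ for all large $n$. It suffices to bound the image of $\cO_{L_n}\epsilon_n$ independently of $n\ge c_0+m$. This image is zero if $r=1$, so let $r\ge2$.

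An element of $\cO_{L_n}\epsilon_n$ is the value at $x_n$ of $gP_n^{r-1}$, for some $g\in\cO[x]$. Since $P_n'\in(p^{n-c_0},P_n)$, we have
\[
(gP_n^{r-1})'\equiv p^{n-c_0}\sum_{j=1}^{(r-1)ep^n}a_jx^{j-1}\pmod{P_n^{r-1}}
\]
with $a_j\in\cO$. Put $g_1=p^{n-c_0}\sum a_jx^j/j$ and $h=gP_n^{r-1}-g_1$. The derivatives of $h$ of orders $1,\dots,r-1$ vanish at $\pi_n$, and $(x_n-\pi_n)^r=0$ in $B_r$. By Taylor's formula, $h(x_n)=h(\pi_n)\in L$. So our element is congruent to $g_1(x_n)$ modulo $L$.

The $j$-th coefficient of $g_1$ lies in $p^m\cO$ unless $p^{n-c_0-m}$ divides $j$. There are at most $(r-1)ep^{c_0+m}$ such indices, and every coefficient has valuation at least $-c_0-\log_p((r-1)e)$. The number of possibilities for $g_1$ modulo $p^m\cO[x]$ is therefore bounded independently of $n$.
\end{proof}

For the rest of this section $f$ is non-ordinary, $V$ is regarded as a $\Q_p$-representation of $G_{K_v}$, and unlabelled tensor products are over $\Q_p$. The largest subrepresentation of $V$ with all weights equal to $r$ is stable under $\fF$ and $G_{\Q_p}$, so it is zero. By self-duality, $V$ has no non-zero quotient with all weights equal to $1-r$.

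Let $t_V=D_\dR(V)/\Fil^0$, a vector space over $K_v$. The natural map identifies $t_V\otimes_{K_v}B_r$ with a submodule of $V\otimes t^{-r}B^+_\dR/B^+_\dR$. It identifies $\cC=t_V\otimes_{K_v}I_r[1/p]$ with the summand of $V\otimes\Cp(-1)$ coming from the weight $r$ part of the Hodge--Tate decomposition of $V$. With $B_e=B_{\mathrm{cris}}^{\varphi=1}$, the exact sequence of Banach representations
\begin{equation}\label{eq:fund}
0\to V\to V\otimes\Fil^{-r}B_e\to V\otimes t^{-r}B_\dR^+/B_\dR^+\to0
\end{equation}
gives a connecting map $\delta\colon(t_V\otimes_{K_v}B_r)^{G_L}\to H^1(L,V)\to H^1(L,A)$. On $t_V\otimes_{K_v}L$ it is induced by the Bloch--Kato exponential, so it maps this subspace into $H^1_\bff(L,A)=\varinjlim H^1_\bff(L_n,A)$. The kernel of $\delta$ is open. Indeed, take a Galois-stable open lattice in the middle term of \eqref{eq:fund} whose intersection with $V$ lies in $T$. Its image is open, and $\delta$ kills the invariant elements of that image.

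\begin{lem}\label{lem:curve}
There is a bounded subset of $\cC^{G_L}$ whose image under $\delta$ contains $H^1(L,A)[p]$.
\end{lem}

\begin{proof}
We use the following fact about the Fargues--Fontaine curve $\mathcal X$ of $\Cp^\flat$: if $\cE$ is a $G_L$-equivariant vector bundle with positive Harder--Narasimhan slopes, then $H^1(L,H^0(\mathcal X,\cE))=0$. Indeed, equivariant bundles descend to the curve of the tilt of $\widehat L$ \cite[Th\'eor\`eme 9.3.1]{FF}, where bundles with positive slopes have no $H^1$ (see \cite[\S9.4]{FF}, or \cite[Proposition II.3.4]{FS} and a trace argument). So every equivariant extension of $\cO_{\mathcal X}$ by $\cE$ splits.

Let $\cE\subset V\otimes\cO_{\mathcal X}(\infty)$ be the inverse image of $\cC\subset V\otimes\Cp(-1)$. Its space of sections $\mathbb E$ is the inverse image of $\cC$ in \eqref{eq:fund}. The last Harder--Narasimhan quotient of $\cE$ is $G_{K_v}$-equivariant and receives a generically surjective map from $V\otimes\cO_{\mathcal X}$, so its slope is non-negative. If the slope were zero, this quotient would be $V''\otimes\cO_{\mathcal X}$ for a non-zero quotient $V''$ of $V$, and $\cC$ would map to zero in $V''\otimes\Cp(-1)$. All weights of $V''$ would then be $1-r$, which is impossible. Hence $H^1(L,\mathbb E)=0$.

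It follows that $x\mapsto(\sigma\mapsto\sigma x-x)$ maps the inverse image of $\cC^{G_L}$ in $\mathbb E$ onto the space of continuous cocycles $G_L\to V$. This is a continuous map of Banach spaces. By the open mapping theorem, the cocycles with values in $p^{-1}T$ come from a bounded set. These cocycles represent all of $H^1(L,A)[p]$, because $G_L$ has $p$-cohomological dimension at most one.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:norms}]
By Lemma~\ref{lem:approx} and the openness of $\ker\delta$, a bounded subset of $\cC^{G_L}$ is covered by finitely many cosets of $t_V\otimes_{K_v}L+\ker\delta$. By Lemma~\ref{lem:curve}, $H^1(L,A)[p]$ therefore has finite image modulo $H^1_\bff(L,A)$. Sum over the primes above $p$ and dualize. We find that $\cN=\varprojlim H_n^\bff$ has finite image in $H/pH$. As $H/pH$ has no non-zero finite $\Lambda$-submodule, $\cN\subset pH$. Since $H/\cN$ has no $p$-torsion, $\cN=p\cN$, and so $\cN=0$. Dually, $H^1_\bff(L,A)=H^1(L,A)$.
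\end{proof}

\section{The non-ordinary case}\label{sec:nonord}

Let $f$ be non-ordinary. By Proposition~\ref{prop:norms} we have $X=\Sel(K_\infty,A)^\vee=\varprojlim M_n$. Under \eqref{odd}, the same proposition says that the decreasing sequence $\cF_n$ has zero intersection. By compactness, for every $j$,
\begin{equation}\label{eq:small}
\cF_n\subset\fm^jU\quad\text{for all large }n.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thmC}]
(1) We apply Proposition~\ref{prop:finite}, which gives the index of $X$ and the equality $\#(\Lambda/J)^2=y^2\,\Tam(K_\infty)$. For large $n$ we have $\cF_n\subset JU\subset X$ by \eqref{eq:small}, and then $\fb_n\subset\omega_nU\subset J\cF_n$ by \eqref{eq:adj}. Thus $M_n=X/J\cF_n$. Since $X/\cF_n$ is $\fo$-free,
\[
\Sha(K_n,A)^\vee=\cF_n/J\cF_n\simeq(\Lambda/J)^2,
\]
and this module is self-dual.

(3) One implication and the description of $J$ follow from Proposition~\ref{prop:finite}, with $\cL=a$. Conversely, $Y$ is a quotient of the duals of both BDP Selmer groups, so it is finite if their characteristic series $g$ and $g^\iota$ are coprime.

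(2) By \eqref{odd}, the difference $\rank_\fo M_n-p^n$ is non-negative and non-decreasing. So we may suppose that $\rank_\fo M_n=p^n$ for all $n$, and that $\#(M_n)_\tors$ is bounded for $n$ in an infinite set. We restrict $n$ to this set, and we must show that $Y$ is finite. Note that a submodule of $X=\varprojlim M_n$ with finite image in every $M_n$ is itself finite.

If $Y$ were not $\Lambda$-torsion, then $Y_n$ would have rank at least $p^n$, and the surjection $M_n\to Y_n$ would have finite kernel. Then $\ker(X\to Y)$ would be finite, whereas it has rank two. So $Y$ is torsion, and the map $\mu$ of \eqref{eq:mu} is defined. It extends to $\mu\colon X\to U\otimes\mathrm{Frac}\,\Lambda$, with kernel the $\Lambda$-torsion submodule $X'$ of $X$. The reflexive hull $U'$ of $\mu(X)$ is free of rank two. It contains $\mu(X)$ with finite index, and it contains $U$.

Let $\fa_n=\ker(X\to M_n)$, and let $\cF_n'$ be the $\fo$-saturation of $\omega_nU'+\cF_n$ in $U'$. As in Proposition~\ref{prop:finite},
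\[
\mu(\fa_n)\subset\omega_nU'+\cF_n\subset\cF'_n.
\]
So $\mu$ induces a map $M_n\to U'/\cF'_n$ with finite cokernel. Each $\chi$-component of the target is the quotient of a plane by the image of the line $l_\chi$, so it is non-zero. Since $M_n$ has rank $p^n$, the submodule $\cF'_n\subset U'$ is $n$-regular, and the kernel of the map is $(M_n)_\tors$. This kernel contains the image of $X'$, so $X'$ is finite. It also surjects onto $(\mu(X)\cap\cF'_n)/\mu(\fa_n)$, so $\cF'_n/\mu(\fa_n)$ has bounded order. Hence there is a $j$, independent of $n$, such that
\[
\fm^j\cF'_n\subset\omega_nU'+\cF_n.
\]

For large $n$ the right side lies in $\fm^{2j+1}U'$, by \eqref{eq:small}. Since the graded ring of $\Lambda$ is a domain, we get $\cF'_n\subset\fm^{j+1}U'$. By \eqref{eq:adj}, $\omega_nU'\subset\fm^{j+1}\cF'_n$. Thus $\fm^j\cF_n'\subset\fm^{j+1}\cF'_n+\cF_n$, and Nakayama's lemma shows that $\cF'_n/\cF_n$ is finite. Both $U'/\cF'_n$ and $U/\cF_n$ have characteristic series $\omega_n$, so $U'/U$ is finite. Finally, by \eqref{eq:PT}, $Y$ is an extension of the finite module $\mu(X)/JU$ by a quotient of $X'$. So $Y$ is finite.
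\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}, part \textup{(2)}]
We saw in \S\ref{sec:index} that (a) is equivalent to (a$'$), which implies (b) and $X=U$. So it also implies (c). Each of (b) and (c) implies \eqref{odd}, by Proposition~\ref{prop:kind} or by hypothesis. If (b) holds, then Theorem~\ref{thmC} shows first that $Y$ is finite, and then that $(\#Y)^2\,\Tam(K_\infty)=1$. This gives (a$'$). If (c) holds, then $X/\omega_0X$ is $\fo$-free of rank two, so $Y_0$ is finite by Lemma~\ref{lem:PT}. Now \eqref{eq:torsion} gives $\Tam(K)\cdot\#Y_0=1$, and (a$'$) holds again.
\end{proof}

\end{document}
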